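\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Binom}{\mathrm{Binom}}
\newcommand{\aut}{\mathsf{aut}}
\newcommand{\mom}{\mathsf{m}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Random graph matching at Otter's threshold\\ via leaving out one vertex}
\author{Claude}
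\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mao, Wu, Xu, and Yu that two correlated \ER{} graphs $\calG(n,q)$ can be matched in polynomial time once the edge correlation satisfies $\rho^2>\alpha\approx0.338$, where $\alpha$ is Otter's constant. The proof covers all densities and all three conclusions of that theorem: error-free partial recovery, error-free almost exact recovery, and exact recovery.

The new step is a test that predicts the edges at a vertex from the rest of the data and checks the prediction on several disjoint groups of vertices. A fake pair passes with probability at most $n^{-3}$, by conditional independence and Chebyshev's inequality alone. This lets us count trees so small that almost all of their overlap patterns are removed by one crude estimate. As a by-product, partial and almost exact recovery take time $O(n^{2+\eta})$ for any fixed $\eta>0$.
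\end{abstract}

\tableofcontents

\section{Introduction}

Graph matching asks for the hidden correspondence between the vertices of two similar graphs. Its average-case complexity is usually studied in the following model \cite{PG11}.

\begin{definition}[Correlated \ER{} graph model]
Fix an unknown permutation $\pi$ of $[n]$. We write $(A,B)\sim\calG(n,q,\rho)$ if $A$ and $B$ are adjacency matrices on $[n]$ such that the pairs $(A_{uv},B_{\pi(u)\pi(v)})$, $u<v$, are independent, and each pair consists of two Bernoulli$(q)$ variables with correlation coefficient $\rho$.
\end{definition}

The task is to estimate $\pi$ from $(A,B)$; see \cite{CK17,WXY22} for the information-theoretic limits. The algorithmic threshold that concerns us comes from counting trees. Let $\calJ(K)$ be the set of unlabeled rooted trees with $K$ edges. Otter \cite{Ott48} proved that
\begin{equation}\label{eq:otter}
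\lim_{K\to\infty}|\calJ(K)|^{1/K}=1/\alpha,\qquad \alpha=0.338\ldots
\end{equation}
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem*}[Mao, Wu, Xu, and Yu \cite{MWXY22}]
Let $(A,B)\sim\calG(n,q,\rho)$, where $0<q\le 1/2$ and $\rho$ is a constant with $\rho^2>\alpha$. A randomized polynomial-time algorithm finds a set $I\subset[n]$ and a map $\hat\pi:I\to[n]$ such that $\hat\pi=\pi|_I$ with high probability, and the following hold.
\begin{itemize}
\item \emph{(Exact recovery)} If $\rho>0$ and $nq(q+\rho(1-q))\ge(1+\epsilon)\log n$ for a constant $\epsilon>0$, then $\hat\pi$ can be extended in polynomial time to a map that equals $\pi$ with high probability.
\item \emph{(Almost exact recovery)} If $nq\to\infty$, then $|I|=(1-o(1))n$ with high probability.
\item \emph{(Partial recovery)} For each $\delta\in(0,1)$ there is a constant $C(\rho,\delta)$ such that $nq\ge C(\rho,\delta)$ implies $\E|I|\ge(1-\delta)n$.
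\end{itemize}
\end{theorem*}

The original proof counts trees called \emph{chandeliers}, and the method has since been adapted to other models \cite{CR24,NSX26}. To our knowledge it is the only earlier proof that covers all densities. Other methods apply in parts of the range. Tests on local neighborhoods give partial recovery above Otter's threshold at large constant degree \cite{GM20,GML21,GMS22}. Cheng, Wang, and Ying \cite{CWY26a,CWY26b} extended them to almost exact and exact recovery, in time $n^{2+o(1)}$, for degrees up to $(\log n)^{O(1)}$. When $nq=n^{\Omega(1)}$, the iterative algorithm of Ding and Li \cite{DL25} works at every positive constant correlation.

Our proof uses nothing beyond \eqref{eq:otter} and the inequalities of Markov, Chebyshev, and Chernoff.

\subsection{Key challenges and new ideas}

The similarity score in \cite{MWXY22} is an inner product of signed counts of trees from a family $\calT$, each with $N$ edges. Its squared signal-to-noise ratio is at best of order $|\calT|\rho^{2N}$. To exclude all fake pairs by Chebyshev's inequality, this ratio must exceed $n^2$, so $N$ must be a \emph{large} multiple of $\log n$. The variance is a sum over the ways in which four trees can overlap. A cycle in their union gains a factor $1/n$, but a crude count of the overlaps loses $e^{O(N)}$, which is far more. Most of \cite{MWXY22} is devoted to a finer count, carried out separately for true and fake pairs.

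We take $N$ to be a \emph{small} multiple of $\log n$. The crude count then suffices, but the squared signal-to-noise ratio is only a small power of $n$. We amplify it as follows. The score of $(i,j)$ is linear in row $j$ of $B$, so it compares that row with a vector of predictions. Suppose the vertex $\pi^{-1}(j)$ is left out of $A$ when the predictions are made. Then they are \emph{exactly} independent of the row. Cut the row into $L$ groups. Conditionally on the predictions, this gives $L$ independent tests, and their error probabilities multiply.

Of course $\pi^{-1}(j)$ is unknown. So we also cut the vertices of $A$ into $L$ groups, leave out each group in turn while always keeping the root $i$, and accept $(i,j)$ only if it passes every time. For a fake pair, one of these rounds leaves out $\pi^{-1}(j)$. For a true pair, $\pi^{-1}(j)$ is the root and is never left out, so each round loses only a small part of the graph.

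Several ingredients are borrowed. Signed tree counts with an automorphism normalization come from \cite{MWXY21,MWXY22}. The long path, or \emph{wire}, that controls overlaps in sparse graphs comes from \cite{MWXY22}; trees of restricted degree were used in \cite{CR24}. Requiring several separate witnesses next to the root is the principle behind the branches of a chandelier and the dangling-tree tests of \cite{GM20,GML21,CWY26b}. Random splitting of the vertex sets was used for graph matching in \cite{MRT21}. Testing a variable against its known law, with everything else held fixed, is the idea of the conditional randomization test \cite{CFJL18}. We compute the counts by color coding \cite{AYZ95}, as in \cite{HS17,MWXY21}, in the balanced form of \cite{AG10}. The final seeded step follows \cite{YG13,BCL19,MWXY22}, with the greedy rule used in \cite{CWY26b}. Our contribution is the leave-out test and the short analysis that it permits.

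\subsection{Notation}

A graph $G$ has $v(G)$ vertices and $e(G)$ edges. Isomorphisms of rooted trees preserve the root, and $\aut(H)$ is the number of automorphisms of $H$. An \emph{embedding} of $H$ is an injective map $\phi$ from its vertices to $[n]$. For a symmetric matrix $W$, put $W_\phi=\prod_{xy\in E(H)}W_{\phi(x)\phi(y)}$. Let $d=nq(1-q)$, and define matrices $a,b$ with zero diagonal by
\[
a_{uv}=\frac{A_{uv}-q}{\sqrt d},\qquad b_{uv}=\frac{B_{uv}-q}{\sqrt d}\qquad(u\ne v).
\]
Their off-diagonal entries have mean $0$ and variance $1/n$. A pair $(i,j)$ is \emph{true} if $j=\pi(i)$ and \emph{fake} otherwise.

Chernoff's bounds state that, for a binomial variable $X$ and $0<\gamma\le1$, we have $\Prob\{X\le(1-\gamma)\lambda\}\le e^{-\gamma^2\lambda/2}$ if $\E X\ge\lambda$, and $\Prob\{X\ge(1+\gamma)\lambda\}\le e^{-\gamma^2\lambda/3}$ if $\E X\le\lambda$. Running times count arithmetic operations.

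\subsection{Organization}

Section~\ref{sec:main} describes the algorithm and states its guarantees. Section~\ref{sec:stat} handles fake pairs and reduces true pairs to three moment bounds, which are proved in Section~\ref{sec:moment}. Section~\ref{sec:color} bounds the running time, and Section~\ref{sec:seeded} proves exact recovery.

\section{Main results and discussions}\label{sec:main}

\subsection{Similarity scores and statistical guarantees}

Fix $\epsilon>0$ and $\eta\in(0,1/2]$, and assume that $0<q\le1/2$ and $\rho^2\ge\alpha+\epsilon$. Both $q$ and $\rho$ may vary with $n$. Implicit constants depend only on $\epsilon$ and $\eta$, and $n$ is assumed large in terms of these two. The parameter $\eta$ serves only to tune the running time; one may take $\eta=1/2$.

By \eqref{eq:otter}, there is a constant $K\ge1$ such that
\begin{equation}\label{eq:K}
(\alpha+\epsilon)^{\Delta}|\calJ|\ge4,\qquad\text{where }\calJ=\calJ(K)\text{ and }\Delta=K+2.
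\end{equation}
Set
\[
D=|\calJ|^2(4\Delta+2)^{4\Delta},\qquad M=\left\lfloor\frac{\eta\log n}{\log D}\right\rfloor,\qquad N=\Delta M.
\]
Finally, choose a constant integer $L\ge7\eta^{-1}\log_2D$ with $(1-2/L)^{2\Delta}\ge1/2$. Then
\begin{equation}\label{eq:M}
D^M\le n^\eta\le\sqrt n\qquad\text{and}\qquad 2^M\ge\tfrac12n^{7/L}\ge n^{6/L}.
\end{equation}

\begin{definition}[Garland]
Given $(J_1,\dots,J_M)\in\calJ^M$, take a path $x_0,x_1,\dots,x_{2M}$ rooted at $x_0$, and for each $s\in[M]$ attach a copy of $J_s$ by identifying its root with $x_{M+s}$. We call the resulting rooted tree a \emph{garland}, and the path $x_0,\dots,x_M$ its \emph{wire}. Let $\calT$ be the set of garlands. For $H\in\calT$, let $H^-$ be the tree $H-x_0$ rooted at $x_1$.
\end{definition}

A garland has $N$ edges and maximum degree at most $\Delta$. For $s<2M$, the vertex $x_{s+1}$ has at least $K$ proper descendants, while any other child of $x_s$ has fewer. Hence isomorphisms between garlands preserve the path. It follows that different sequences give non-isomorphic garlands, so
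\[
|\calT|=|\calJ|^M,\qquad\text{and}\qquad\aut(H)=\aut(H^-)=\prod_{s=1}^M\aut(J_s).
\]

To make the tree counts computable, we allow a weight $\omega(S)$ on each set $S\subset[n]$ of size $N+1$, and write $\omega(\phi)$ for the weight of the image of $\phi$. We call $\omega$ \emph{balanced} if all its values lie in $[1/2,2]$. Until Section~\ref{sec:color}, the reader may think of $\omega\equiv1$.

Give each vertex $u$ of $A$ a label $\xi(u)\in[L]$ and each vertex $v$ of $B$ a label $\zeta(v)\in[L]$, all independently and uniformly at random. For $H\in\calT$ and $g\in[L]$, define the signed counts
\[
X^g_H(i)=\sum_{\substack{\phi:\ \phi(x_0)=i,\\ \xi(\phi(x))\ne g\text{ for all }x\ne x_0}}\omega(\phi)\,a_\phi,
\qquad
Y_H(j,v)=\sum_{\psi:\ \psi(x_0)=j,\ \psi(x_1)=v}\omega(\psi)\,b_{\psi|_{H^-}},
\]
where $\phi$ and $\psi$ range over embeddings of $H$. The first count leaves out the vertices of $A$ with label $g$, except for the root. The second omits the factor $b_{jv}$, so it involves no entry of row $j$. We combine them into a \emph{prediction} for $b_{jv}$:
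\[
Z^g_{ij}(v)=\sum_{H\in\calT}\frac{X^g_H(i)\,Y_H(j,v)}{\aut(H)}.
\]
For $g,h\in[L]$, the \emph{similarity score} and its \emph{noise level} are
\begin{equation}\label{eq:score}
\Phi^{gh}_{ij}=\sum_{v\ne j:\ \zeta(v)=h}b_{jv}\,Z^g_{ij}(v),
\qquad
Q^g_{ij}=\frac1n\sum_{v\ne j}Z^g_{ij}(v)^2.
\end{equation}

\begin{algorithm}[ht]
\caption{Graph matching by leave-out tests}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} Adjacency matrices $A,B$ and a weight function $\omega$.
\State Draw the labels $\xi,\zeta$ and compute the quantities in \eqref{eq:score}.
\State \emph{Accept} the pair $(i,j)$ if $(\Phi^{gh}_{ij})^2>n^{3/L}\,Q^g_{ij}$ for all $g,h\in[L]$.
\State Whenever $i$ is accepted with exactly one $j$, put $i$ in $I$ and set $\hat\pi(i)=j$.
\State \textbf{Output:} $\hat\pi:I\to[n]$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Partial and almost exact recovery]\label{thm:stat}
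There is a constant $C=C(\epsilon,\eta)$ such that, for every fixed balanced $\omega$, the output of Algorithm~\ref{alg:main} satisfies
\[
\Prob\{\hat\pi=\pi|_I\}\ge1-\frac1n,\qquad \E|I|\ge\left(1-\frac{C}{nq}-\frac{C}{n^{3/L}}\right)n.
\]
\end{theorem}

\begin{theorem}[Running time]\label{thm:time}
There is a random weight function $\omega$, independent of $A,B,\xi,\zeta$ and balanced with probability at least $1-1/n$, for which Algorithm~\ref{alg:main} can be run in time $O(n^{2+\eta})$.
\end{theorem}

\begin{theorem}[Exact recovery]\label{thm:exact}
Suppose also that $\rho>0$ and $nq(q+\rho(1-q))\ge(1+\epsilon)\log n$. There is a constant $\beta=\beta(\epsilon)>0$ such that, with high probability, the following holds simultaneously for all $I\subset[n]$ with $|I|\ge(1-\beta)n$: given $\pi|_I$, Algorithm~\ref{alg:seeded} of Section~\ref{sec:seeded} returns $\pi$ in time $O(n^3)$.
\end{theorem}

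These results imply the theorem in the introduction. Take $\epsilon\le\rho^2-\alpha$, and use the weights of Theorem~\ref{thm:time} in Theorem~\ref{thm:stat}. The chance that they are unbalanced costs an additional $1/n$ in the probability and in $\E|I|/n$. Partial recovery follows because a large value of $nq$ also forces $n$ to be large. If $nq\to\infty$, then $\E[n-|I|]=o(n)$, and Markov's inequality gives almost exact recovery. The hypothesis for exact recovery implies $nq\to\infty$, so Theorem~\ref{thm:exact} completes the matching.

\begin{remark}[Parameters]
The algorithm uses $q$, as does the one in \cite{MWXY22}. It uses $\rho$ only through the lower bound $\alpha+\epsilon$ on $\rho^2$. The exponent in Theorem~\ref{thm:time} does not grow as $\epsilon\to0$, whereas the bound in \cite{MWXY22} is $n^{O(1/\epsilon)}$. Our constants are very large, and we have not tried to reduce them.
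\end{remark}

\subsection{On the choice of garlands}

A garland is a chandelier with a single branch, and we use only three of its properties. First, there are enough garlands: \eqref{eq:K} makes $|\calT|\rho^{2N}$ a positive power of $n$. Second, their degrees are bounded, so four of them can overlap in only $e^{O(N)}$ ways, up to factors that are paid for by cycles. Third, the wire is a constant fraction of the tree. An overlap that includes a whole wire therefore gains a factor $d^{-\Omega(N)}$, which beats $e^{O(N)}$ as soon as $d$ is a large constant.

In particular, we need no information about the automorphisms of typical trees and no decomposition of the union of four trees. We also need no variance calculation for fake pairs or for the color coding.

\section{Statistical analysis of similarity scores}\label{sec:stat}

From now on we rename the vertices of $B$ so that $\pi$ is the identity. This leaves the law of the labels unchanged. It permutes the weights used in $Y_H$, which is harmless because we only use that they lie in $[1/2,2]$.

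\begin{proposition}[Fake pairs]\label{prop:fake}
If $i\ne j$, then $(i,j)$ is accepted with probability at most $n^{-3}$.
\end{proposition}

\begin{proof}
Condition on the labels and on all pairs $(A_e,B_e)$ with $j\notin e$. Take $g=\xi(j)$. Since $j\ne i$, no embedding counted by $X^g_H(i)$ visits $j$. The counts $Y_H(j,v)$ involve no edge at $j$ either. So the conditioning fixes all the predictions $Z^g_{ij}(v)$, and hence $Q^g_{ij}$.

The entries $b_{jv}$, $v\ne j$, are still independent with mean $0$ and variance $1/n$. The scores $\Phi^{g1}_{ij},\dots,\Phi^{gL}_{ij}$ are linear forms in disjoint sets of these entries. They are therefore conditionally independent, with mean $0$ and variance at most $Q^g_{ij}$. By Chebyshev's inequality, each satisfies $(\Phi^{gh}_{ij})^2>n^{3/L}Q^g_{ij}$ with probability at most $n^{-3/L}$. (If $Q^g_{ij}=0$, the strict inequality fails.) All $L$ of them do so with probability at most $n^{-3}$.
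\end{proof}

We turn to true pairs. Given $i\in[n]$ and $g,h\in[L]$, put
\[
U=\{u\ne i:\xi(u)\ne g\},\qquad\theta=|U|/n,\qquad\mu=|\calT|\,(\theta|\rho|)^N.
\]
Call the labels \emph{typical} if, for every choice of $i,g,h$, we have $\theta\ge1-2/L$ and at least $n/(2L)$ vertices $u\in U$ have $\zeta(u)=h$. By Chernoff's bound, the labels are typical with probability $1-e^{-\Omega(n)}$. In that case $\theta\ge1/2$, and by \eqref{eq:K}, the choice of $L$, and \eqref{eq:M},
\begin{equation}\label{eq:snr}
\frac{\mu^2}{|\calT|}=\left(\theta^{2\Delta}\rho^{2\Delta}|\calJ|\right)^M\ge2^M\ge n^{6/L}.
\end{equation}

\begin{proposition}[True pairs]\label{prop:true}
Suppose that $d\ge D^2$ and $\omega$ is balanced, and condition on typical labels. For all $i,g,h$,
\[
\text{\rm(a)}\ \ |\E\Phi^{gh}_{ii}|\ge\frac{\mu}{16L},\qquad
\text{\rm(b)}\ \ \Var(\Phi^{gh}_{ii})\le200\left(\frac{\mu^2}{d}+|\calT|\right),\qquad
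\text{\rm(c)}\ \ \E Q^g_{ii}\le32|\calT|.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:stat}}

By Proposition~\ref{prop:fake}, the expected number of accepted fake pairs is at most $1/n$. If there are none, then $\hat\pi=\pi|_I$. This proves the first assertion.

For the second, note that $d\ge nq/2$. We may assume $d\ge D^2$, since otherwise the bound is trivial for $C\ge2D^2$. Condition on typical labels. If $(i,i)$ fails the test indexed by $(g,h)$, then
\[
|\Phi^{gh}_{ii}|\le\frac{\mu}{32L}\qquad\text{or}\qquad n^{3/L}Q^g_{ii}\ge\left(\frac{\mu}{32L}\right)^2.
\]
By Proposition~\ref{prop:true}, the inequalities of Chebyshev and Markov, and \eqref{eq:snr}, this has probability at most
\[
\frac{(32L)^2}{\mu^2}\left(\Var(\Phi^{gh}_{ii})+n^{3/L}\,\E Q^g_{ii}\right)=O\left(\frac1d+n^{-3/L}\right).
\]
There are only $L^2$ tests, and atypical labels have probability $e^{-\Omega(n)}$. So $(i,i)$ is rejected with probability $O(1/d+n^{-3/L})$. Finally, $n-|I|$ is at most the number of rejected true pairs plus the number of accepted fake pairs. Taking expectations finishes the proof. \qed

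\section{Second moment calculation}\label{sec:moment}

This section proves Proposition~\ref{prop:true}. We assume $d\ge D^2$ throughout.

\subsection{Configurations}

For each edge $e$ we have $\E[a_eb_e]=\rho/n$ and $|a_e|,|b_e|\le d^{-1/2}$. Bounding all but two factors by $d^{-1/2}$ and applying Cauchy--Schwarz to those two gives
\begin{equation}\label{eq:edge}
|\E[a_e^sb_e^t]|\le n^{-1}d^{-(s+t-2)/2}\qquad(s+t\ge2).
\end{equation}

Fix four rooted trees, each with at most $N$ edges and maximum degree at most $\Delta$. Prescribe an image in $[n]$ for each root, and let $R$ be the set of these images. A \emph{configuration} is a quadruple $(\phi_1,\dots,\phi_4)$ of embeddings of the four trees with the prescribed root images. Write $S_1,\dots,S_4$ for the embedded trees and $G$ for their union, and put
\[
\mom=\bigl|\E[a_{\phi_1}b_{\phi_2}a_{\phi_3}b_{\phi_4}]\bigr|,\qquad c(G)=e(G)-v(G)+|R|.
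\]
Every component of $G$ meets $R$. Hence $c(G)\ge0$, with equality exactly when $G$ is a forest with one vertex of $R$ in each component.

An edge of $G$ is \emph{heavy} if it lies in at least three of the four trees. Since different edges are independent and centered, $\mom=0$ unless each edge of $G$ lies in at least two trees. By \eqref{eq:edge},
\begin{equation}\label{eq:heavy}
\mom\le n^{-e(G)}d^{-k/2}\qquad\text{if there are at least $k$ heavy edges.}
\end{equation}
Call a configuration \emph{exceptional} if $c(G)\ge1$ or if it has at least $M$ heavy edges. The next lemma disposes of all such configurations at once. Its proof is the usual step-by-step encoding from the trace method \cite{FK81}.

\begin{lemma}\label{lmm:crude}
The sum of $\mom$ over all exceptional configurations is at most $|\calT|^{-2}$.
\end{lemma}

\begin{proof}
Since $\sqrt n\ge D^M$ and $d^{M/2}\ge D^M$, \eqref{eq:heavy} shows that every exceptional configuration has
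\[
\mom\le D^{-M}\,n^{-e(G)+c(G)/2}.
\]
We sum $n^{-e(G)+c(G)/2}$ over \emph{all} configurations. Start from the vertex set $R$ with no edges, and choose the images of the non-root vertices one at a time, parents before children. There are at most $4N$ steps. Each step lays an edge from the image of the parent, and is of one of three kinds.
\begin{enumerate}
\item The edge is already present. There are at most $4\Delta$ choices, since $G$ has maximum degree at most $4\Delta$. Give the step weight $1$.
\item The edge leads to a new vertex. There are at most $n$ choices. Give the step weight $n^{-1}$.
\item The edge is new but leads to an old vertex. There are at most $4(N+1)\le\sqrt n$ choices. Give the step weight $n^{-1/2}$.
\end{enumerate}
There are $v(G)-|R|$ steps of the second kind and hence $c(G)$ of the third. So the product of the weights is $n^{-e(G)+c(G)/2}$. The choices available at any step have total weight at most $4\Delta+2$. The sum is therefore at most $(4\Delta+2)^{4N}=D^M|\calT|^{-2}$.
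\end{proof}

The remaining configurations are very rigid.

\begin{lemma}\label{lmm:pair}
Suppose the four trees are garlands and $R=\{i\}$. In a non-exceptional configuration with $\mom\ne0$, two of $S_1,\dots,S_4$ equal one tree $S$ and the other two equal one tree $S'$. Moreover, $S\cap S'$ consists of the first $t$ edges of both wires, for some $0\le t<M$.
\end{lemma}

\begin{proof}
Here $G$ is a tree, which we root at $i$. If some $S_s$ contains an edge, then it contains the whole path in $G$ from $i$ to that edge.

Let $e_s$ be the last edge of the wire of $S_s$; it is the only edge of $S_s$ at depth $M$. If $e_s$ were heavy, all $M$ edges of this wire would be heavy. So $e_s$ lies in exactly one other tree $S_{s'}$, and $e_{s'}=e_s$ by depth. This splits the four indices into two pairs.

The wire of $S_s$ lies in $S_{s'}$. Any other edge of $S_s$ is below $e_s$ and lies in a second tree. That tree contains $e_s$, so it is $S_{s'}$. Thus $S_s\subset S_{s'}$, and by symmetry $S_s=S_{s'}$. The two resulting trees $S,S'$ have different edges at depth $M$, so they share only an initial segment of fewer than $M$ edges of their wires.
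\end{proof}

\subsection{Proof of Proposition~\ref{prop:true} for true pairs}

Write $\Phi=\Phi^{gh}_{ii}$. Expanding the definitions gives
\begin{equation}\label{eq:expand}
\Phi=\sum_{H\in\calT}\frac1{\aut(H)}\sum_{\phi,\psi}\omega(\phi)\,\omega(\psi)\,a_\phi b_\psi.
\end{equation}
Here $\phi,\psi$ are embeddings of $H$ that send $x_0$ to $i$, such that $\phi$ maps all other vertices into $U$ and $\zeta(\psi(x_1))=h$.

\paragraph{Proof of (a).}
We have $\E[a_\phi b_\psi]=(\rho/n)^N$ if $\phi$ and $\psi$ differ by an automorphism of $H$, and $\E[a_\phi b_\psi]=0$ otherwise. So all nonzero terms have the same sign. Automorphisms fix $x_1$, so each $\phi$ with $\zeta(\phi(x_1))=h$ has $\aut(H)$ partners $\psi$. Since the labels are typical and $N=O(\log n)$, the number of such $\phi$ is at least
\[
\frac n{2L}(|U|-N)^{N-1}\ge\frac{|U|^N}{4L}.
\]
Each term has weight $\omega(\phi)\omega(\psi)\ge1/4$. Hence $|\E\Phi|\ge|\calT|(|\rho|/n)^N|U|^N/(16L)=\mu/(16L)$.

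\paragraph{Proof of (b).}
By \eqref{eq:expand}, $\Var(\Phi)$ is a sum over $H,H'\in\calT$ and over configurations with $R=\{i\}$, in which $\phi_1,\phi_2$ embed $H$ and $\phi_3,\phi_4$ embed $H'$. Each term is
\[
\frac{\Cov(a_{\phi_1}b_{\phi_2},\,a_{\phi_3}b_{\phi_4})}{\aut(H)\aut(H')}
\]
times a weight in $[0,16]$. The product $\E[a_{\phi_1}b_{\phi_2}]\,\E[a_{\phi_3}b_{\phi_4}]$ is $0$ or $(\rho/n)^{2N}$, so the covariance is at most $\mom$. We set the factor $16$ aside and divide the terms with $\mom\ne0$ into three classes.

\emph{Exceptional configurations.} By Lemma~\ref{lmm:crude}, these contribute at most $1$ after summing over $H$ and $H'$. All other configurations are described by Lemma~\ref{lmm:pair}. They have $2N-t$ edges, of which $t$ lie in all four trees and the rest in exactly two.

\emph{The pairing $S_1=S_2$, $S_3=S_4$.} If $t=0$, then $a_{\phi_1}b_{\phi_2}$ and $a_{\phi_3}b_{\phi_4}$ are independent and the covariance vanishes. For $t\ge1$ and given $H,H'$, there are at most $|U|^{2N-t}$ choices of $(\phi_1,\phi_3)$, and then at most $\aut(H)\aut(H')$ choices of $(\phi_2,\phi_4)$. By \eqref{eq:edge}, $\mom\le(|\rho|/n)^{2N-2t}(nd)^{-t}$. Since $\theta\rho^2\ge1/6$ and $d\ge12$, the contribution is at most
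\[
|\calT|^2\sum_{t\ge1}|U|^{2N-t}\left(\frac{|\rho|}n\right)^{2N-2t}(nd)^{-t}
=\mu^2\sum_{t\ge1}(\theta\rho^2d)^{-t}\le\frac{12\mu^2}d.
\]

\emph{The other two pairings.} Now $S_1$ equals $S_3$ or $S_4$, which forces $H=H'$. For each of these pairings there are at most $n^{2N-t}$ choices of $(\phi_1,\phi_2)$, and then at most $\aut(H)^2$ choices of $(\phi_3,\phi_4)$. By \eqref{eq:edge}, $\mom\le n^{-(2N-t)}d^{-t}$. The contribution is at most $2|\calT|\sum_{t\ge0}d^{-t}\le4|\calT|$.

Altogether $\Var(\Phi)\le16(1+12\mu^2/d+4|\calT|)$, which gives (b).

\paragraph{Proof of (c).}
It suffices to show that $\E[Z^g_{ii}(v)^2]\le32|\calT|$ for each $v\ne i$. Expanding the square gives
\[
\E[Z^g_{ii}(v)^2]\le16\sum_{H,H'\in\calT}\frac1{\aut(H)\aut(H')}\sum_{\phi_1,\dots,\phi_4}\mom,
\]
where $\phi_1,\phi_3$ embed $H,H'$ with root at $i$, and $\phi_2,\phi_4$ embed $H^-,(H')^-$ with root at $v$. These are configurations with $R=\{i,v\}$. By Lemma~\ref{lmm:crude}, the exceptional ones contribute at most $1$ to the sum.

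In any other configuration, $S_1\cup S_3$ and $S_2\cup S_4$ are different components of $G$. So $\mom\ne0$ forces $S_1=S_3$ and $S_2=S_4$. Then $H=H'$ and $\mom=n^{-(2N-1)}$, and for each $H$ there are at most $n^{2N-1}\aut(H)^2$ such configurations. They contribute at most $|\calT|$. The total is at most $16(1+|\calT|)\le32|\calT|$. \qed

\section{Computing the similarity scores by color coding}\label{sec:color}

We now prove Theorem~\ref{thm:time}. Because Theorem~\ref{thm:stat} holds for every balanced $\omega$, there is no approximation error to analyze. We simply choose weights for which the scores can be computed exactly.

\paragraph{The weights.}
Draw $4^N$ independent uniformly random colorings $\chi:[n]\to[N+1]$. For a set $S$ of size $N+1$, the number of these that are injective on $S$ is binomial with mean
\[
\lambda=4^N\frac{(N+1)!}{(N+1)^{N+1}}\ge\frac{4^N}{e^{N+1}}=n^{\Omega(1)}.
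\]
Let $\omega(S)$ be this number divided by $\lambda$. By Chernoff's bounds, $\omega$ fails to be balanced with probability at most $2n^{N+1}e^{-\lambda/8}\le1/n$.

\paragraph{The tree counts.}
We use the dynamic program of \cite{AYZ95}. Fix a coloring $\chi$ and a symmetric matrix $W$. For a rooted tree $F$, a vertex $v$, and a set of colors $\Lambda\subset[N+1]$, let $f_F(v,\Lambda)$ be the sum of $W_\phi$ over the embeddings $\phi$ of $F$ that send the root to $v$ and for which $\chi\circ\phi$ is a bijection onto $\Lambda$. If $F$ is a single vertex, this is the indicator of $\Lambda=\{\chi(v)\}$. Otherwise, cut an edge at the root. This splits $F$ into a tree $F'$ containing the root and a tree $F''$ rooted at the child, and
\[
f_F(v,\Lambda)=\sum_{\Lambda'\subset\Lambda}f_{F'}(v,\Lambda')\sum_{u}W_{vu}\,f_{F''}(u,\Lambda\setminus\Lambda').
\]
So the whole table $f_{H^-}$ is computed in time $O(N3^Nn^2)$. Taking $W=b$ and summing over the $4^N$ colorings gives
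\[
Y_H(j,v)=\frac1\lambda\sum_\chi f_{H^-}\bigl(v,[N+1]\setminus\{\chi(j)\}\bigr).
\]
Taking $W$ to be $a$ with the rows and columns of label $g$ set to zero gives
\[
X^g_H(i)=\frac1\lambda\sum_\chi\sum_u a_{iu}\,f_{H^-}\bigl(u,[N+1]\setminus\{\chi(i)\}\bigr).
\]
All these counts are thus obtained in time $O(|\calT|N12^Nn^2)$.

\paragraph{The scores.}
In time $O(|\calT|^2n^2)$, compute the sums $\sum_{v:\zeta(v)=h}b_{jv}Y_H(j,v)$ and $\sum_vY_H(j,v)Y_{H'}(j,v)$ for all $j,h,H,H'$. Given these, $\Phi^{gh}_{ij}$ is a linear form and $Q^g_{ij}$ is a quadratic form in the vector $(X^g_H(i)/\aut(H))_{H\in\calT}$. Each is evaluated in time $O(|\calT|^2)$. Since $|\calT|^2N12^N\le D^M\le n^\eta$, the total time is $O(n^{2+\eta})$. \qed

\section{Seeded graph matching}\label{sec:seeded}

It remains to complete an error-free matching that covers most vertices. The argument is that of \cite[Section~6]{MWXY22}, with a simpler choice of threshold.

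\begin{algorithm}[ht]
\caption{Greedy completion}\label{alg:seeded}
\begin{algorithmic}[1]
\State \textbf{Input:} Adjacency matrices $A,B$ and an injective map $\hat\pi:I\to[n]$.
\While{$I\ne[n]$}
\State Choose $i\notin I$ and $j\notin\hat\pi(I)$ to maximize $\sum_{u\in I}A_{iu}B_{j\hat\pi(u)}$.
\State Add $i$ to $I$ and set $\hat\pi(i)=j$.
\EndWhile
\State \textbf{Output:} $\hat\pi$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:exact}}

Each matched vertex changes the sums in a way that can be updated in time $O(n^2)$, so the running time is $O(n^3)$.

The intersection graph $A\cap B$ has law $\calG(n,p)$ with $p=q(q+\rho(1-q))$. Since $\rho\ge1/2$ and $q\le1/2$, we have $q\le2p$ and $q^2\le2p/3$. Choose $\beta\in(0,1/10]$ such that $\kappa=(1-\beta)^2(1+\epsilon)>1$. We claim that, for a suitable number $\tau$, the following hold with high probability:
\begin{itemize}
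\item[(i)] $\sum_uA_{iu}B_{ju}<\tau$ for all $i\ne j$;
\item[(ii)] every set $S$ with $1\le|S|\le\beta n$ is joined to its complement by at least $\tau|S|$ edges of $A\cap B$.
\end{itemize}
The claim implies the theorem. Indeed, suppose the current matching is correct, and let $S\ne\emptyset$ be the set of unmatched vertices. By (ii), some $i\in S$ has at least $\tau$ matched neighbors in $A\cap B$, so the pair $(i,i)$ has value at least $\tau$. By (i), every fake pair has a smaller value. Hence the next pair chosen is true, and induction applies.

To prove the claim, note that the sum in (i) has law $\Binom(n-2,q^2)$. The number $e_S$ of edges in (ii) has law $\Binom(s(n-s),p)$, where $s=|S|$, so $\E e_S\ge(1-\beta)snp$. We take union bounds over at most $n^2$ pairs and at most $n^s$ sets of each size $s$.

\paragraph{Case I: $np\le\log^2n$.}
Take $\tau=3$. A given pair violates (i) with probability at most $(nq^2)^3\le(4\log^4n/n)^3=o(n^{-2})$. For (ii), Markov's inequality gives
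\[
\Prob\{e_S<3s\}\le\beta^{-3s}\,\E[\beta^{e_S}]\le\beta^{-3s}e^{-(1-\beta)\E e_S}\le(\beta^{-3}n^{-\kappa})^s,
\]
and $\sum_{s\ge1}(\beta^{-3}n^{1-\kappa})^s=o(1)$.

\paragraph{Case II: $np>\log^2n$.}
Take $\tau=3np/4$. The mean in (i) is at most $2np/3$, and $\E e_S\ge0.9\,snp$. By Chernoff's bounds, a given pair violates (i) with probability $e^{-\Omega(\log^2n)}$, and a given set violates (ii) with probability $e^{-\Omega(s\log^2n)}$. Both union bounds are $o(1)$. \qed

\end{document}
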